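# The Lifting Problem is NP Complete for Spheres

Claude

*Autonomous unpublished manuscript*

## Abstract

The lifting problem asks whether a generic surface in a 3-manifold $M$ is the projection of an embedded surface in $M\times\mathbb R$. Ben-Hadar proved it NP-complete by turning a symmetric 3-sat formula of length $K$ into a surface of unbounded genus, triangulated with $O(K^2)$ tetrahedra.

We show that immersed 2-spheres suffice. Every symmetric formula is equivalent, on the same variables, to the lifting formula of an immersed sphere whose liftings are all unknotted. If auxiliary variables are allowed, $O(K\log K)$ tetrahedra are enough. It follows that the lifting problem is NP-complete in every regular homotopy class that has a liftable member.

We also determine the complexity for generic immersions $S^d\to S^m$ in all dimensions $d<m$. The problem is NP-complete when $2m\le 3d$, and is solvable in polynomial time otherwise.

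## 1. Introduction

A generic surface $f:\Sigma\to M$ in a 3-manifold is *liftable* if there is a function $h$ for which $(f,h):\Sigma\to M\times\mathbb R$ is an embedding. The basic case is an immersed sphere in $\mathbb R^3$, where one asks whether the sphere is the projection of a 2-knot. The closest earlier results are these.

1) Giller [Gi], Carter and Saito [CS1], and Satoh [Sa] gave criteria for liftability. Giller found a non-liftable immersed sphere, and Vigara [V] found non-liftable filling spheres in every closed 3-manifold.

2) Ben-Hadar [BH] associated a symmetric 3-sat formula with a generic surface and proved that the lifting problem is NP-complete. His main theorem realizes any proper symmetric formula, up to tautologies in a single variable, by a closed orientable immersed surface in $D^3$.

3) Gorelov [Go] extended the description by formulas to non-degenerate simplicial maps. He also realized a class of formulas by surfaces with boundary in handlebodies.

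4) In codimension zero, Eppstein and Mumford [EM] proved that it is NP-complete to decide whether a disc immersed in the plane lifts to an embedding in $\mathbb R^3$.

The genus in (2) cannot be bounded. Take $K$ pairs of mirror clauses on disjoint triples of variables. In any surface that realizes them in that sense, the preimages of two double curves from the same triple cross exactly once, and preimages from different triples are disjoint. The mod 2 intersection form then shows that the total genus is at least $K$.

We get around this by allowing tautologies in two variables. The surface can then always be a sphere, with exactly one double curve per variable. This construction has quadratic size, and we prove that this is unavoidable. A second construction uses auxiliary double curves and has size $O(K\log K)$. We do not know unconditionally whether the logarithm is needed. We show that any improvement in the number of tetrahedra would imply that $S^3$ has superexponentially many triangulations, which is an open problem [DP].

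Our spheres are traces of regular homotopies of a plane curve, and the variables are the signs of small curls. Sliding and cancelling curls goes back to Whitney [W], and the description of surfaces by movies is standard [CS2]. The second construction runs a radix sort on the curls. Higher dimensions are reached by a variant of Artin's spinning.

Chapter 2 fixes the terminology, and Chapter 3 states the main theorems and their consequences. Chapter 4 computes the lifting formula of a movie, and Chapter 5 proves the main theorems. The lower bounds are in Chapter 6, and Chapter 7 treats higher dimensions.

## 2. Formulas, Surfaces and Liftings

This chapter recalls the background, mostly from [BH].

### 2.1 Symmetric 3-sat formulas

**Definition 2.1.** 1) Variables take the values $\pm1$, and a *literal* has the form $\pm x_j$.

2) The *constraint* $\mathrm{NAE}(a,b,c)$ requires that the literals $a,b,c$ are not all equal. It is the conjunction of a 3-clause and its mirror clause. Variables may repeat within a constraint.

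3) A *symmetric formula* is a conjunction of constraints. We write $N$ for the number of variables and $K$ for the number of constraints.

Negating all three literals does not change a constraint. Satisfiability of symmetric formulas is NP-complete [Sc], and there is a reduction from 3-sat of linear size [BH, §2.2]. Counting their solutions is #P-complete [CH].

### 2.2 The lifting formula

A *generic immersion* of a closed surface looks locally like one, two or three coordinate planes in $\mathbb R^3$. As an input to an algorithm, it is given by a triangulation of $M$ in which the image is a subcomplex. We write $n$ for the number of tetrahedra and $t$ for the number of triple points.

**Definition 2.2.** For an immersion $f$, let
$$\Delta(f)=\{(p,q):p\ne q,\ f(p)=f(q)\}.$$

1) A *lifting attempt* is a continuous map $\varepsilon:\Delta(f)\to\{\pm1\}$ with $\varepsilon(q,p)=-\varepsilon(p,q)$. We read $\varepsilon(p,q)=1$ as "$p$ is higher than $q$".

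2) Three points of one fibre form a *cyclic triple* if $\varepsilon(p,q)=\varepsilon(q,r)=\varepsilon(r,p)$.

3) A lifting $(f,h)$ induces the attempt $\operatorname{sign}(h(p)-h(q))$. Liftings that induce the same attempt are *equivalent*, and we always count liftings up to equivalence.

**Lemma 2.3** ([BH, §3.2], [Go, §2]). *Let $f$ be a locally injective simplicial map of finite complexes. An attempt is induced by a lifting iff it has no cyclic triple.*

*Proof.* Necessity is clear. An attempt with no cyclic triple orders every fibre. Choose $h$ on the vertices in accordance with these orders, and extend it linearly. Two distinct simplices with the same image are disjoint, so they define a simplex of $\Delta(f)$, on which $\varepsilon$ is constant. The difference of heights has this sign at the vertices of that simplex, and hence throughout it. ∎

For a surface, the *double curves* are the components of $\Delta(f)$ modulo the exchange of $p$ and $q$. A double curve is *trivial* if two components of $\Delta(f)$ lie over it. Attempts exist iff all double curves are trivial.

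In that case, choose one component over each double curve and regard the value of $\varepsilon$ on it as a variable. Each triple point contributes one constraint, which forbids a cyclic triple. The conjunction of these constraints is the *lifting formula*, and its solutions correspond bijectively to the liftings. It can be computed in polynomial time. The same holds for generic surfaces with branch points and boundary [BH, Chapters 4 and 5].

## 3. The Main Theorems

We use two notions of realization.

**Definition 3.1.** Let $F$ be a symmetric formula.

1) A generic surface *represents* $F$ if the variables of $F$ can be identified with distinct variables of a lifting formula of the surface, so that the solutions of $F$ are exactly the restrictions of the solutions of the lifting formula.

2) It *expresses* $F$ if, in addition, the lifting formula has no other variables.

**Theorem 3.2.** *Given a symmetric formula $F$, one can construct in polynomial time a generic immersed 2-sphere in a triangulated $S^3$ that expresses $F$. It has $t,n=O(NK)$, and all its liftings are unknotted.*

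**Theorem 3.3.** *Given a symmetric formula $F$ with $K\ge2$ in which every variable occurs, one can construct in polynomial time a generic immersed 2-sphere in a triangulated $S^3$ that represents $F$. It has $t,n=O(K\log K)$. Each solution of $F$ comes from exactly two liftings, and all liftings are unknotted.*

Both spheres are built in $\mathbb R^3\subset S^3$, and "unknotted" refers to $\mathbb R^4$. Subdividing and deleting a tetrahedron disjoint from the sphere replaces $S^3$ with $D^3$. Below, hardness for a class of surfaces means that the reduction produces only members of that class.

**Corollary 3.4.** *1) For generic immersed spheres in $S^3$, the lifting problem is NP-complete and counting liftings is #P-complete. It is NP-hard even to distinguish projections of the unknotted sphere from non-liftable spheres.*

*2) For every closed surface $\Sigma$ and every compact 3-manifold $M$, the lifting problem for generic surfaces $\Sigma\to M$ is NP-complete. In each regular homotopy class of immersions $\Sigma\to M$, either no generic member is liftable or the lifting problem is NP-complete.*

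*3) For any function $T$, a running time of $T(N)$ times a polynomial is achievable either for all or for none of the following: symmetric 3-sat with $N$ variables, lifting spheres with $N$ double curves, and lifting arbitrary generic surfaces with $N$ double curves.*

*4) For any $\alpha>0$, the lifting problem for spheres in $S^3$ is solvable in time $2^{n^{\alpha+o(1)}}$ iff 3-sat with $K$ clauses is solvable in time $2^{K^{\alpha+o(1)}}$.*

*Proof.* Computing the lifting formula, which has $O(n)$ constraints, reduces lifting to symmetric 3-sat. The two theorems give the reverse reductions. This proves (1), (3) and (4).

For (2), fix a liftable generic surface $f_0:\Sigma\to M$. One always exists: take an embedded surface or a connected sum of cross-caps. Let $f$ be the sphere of Theorem 3.2. After two barycentric subdivisions, each of the two surfaces has a triangle consisting of regular points. The two tetrahedra containing it form a ball that meets the surface in that triangle alone. Remove the interiors of these balls and glue the remaining pairs together.

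The result is a generic surface $\Sigma\to M$. Its lifting formula is the conjunction of those of $f_0$ and $f$, on disjoint variables, so it is liftable iff $F$ is satisfiable. It differs from $f_0$ by replacing an embedded disc in a ball with an immersed one. Since $\pi_2(SO(3))=0$, Smale's theorem [Sm] shows that the two discs are regularly homotopic relative to the boundary. Thus, if $f_0$ is an immersion, its regular homotopy class is unchanged. ∎

**Remark 3.5.** Items (3) and (4) use no complexity hypothesis. In particular, they are independent of the exponential time hypothesis, whose refutation has recently been announced [O].

## 4. The Lifting Formula of a Movie

In this chapter we describe a few operations on plane curves and find what each adds to the lifting formula. We then triangulate the spheres built from them.

### 4.1 Movies and signs

**Definition 4.1.** A *movie* is a generic smooth regular homotopy $\gamma_\tau:S^1\to\mathbb R^2$, $0\le\tau\le1$, that equals the counterclockwise round circle near both ends. The curves $\gamma_\tau$ are its *stills*. They change by isotopy and by finitely many *bigon moves* and *triangle moves*, the second and third Reidemeister moves without crossing information. The *sphere of the movie* is the trace $(\theta,\tau)\mapsto(\gamma_\tau(\theta),\tau)$, closed by a convex cap at each end.

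This is a generic immersed sphere. Its triple points are the triangle moves. Its double curves are traced by the crossings of the stills, and they turn back in time at the bigon moves.

A lifting attempt makes each regular still into a knot diagram. Each crossing then has a *sign*, namely the sign of $\det(v_{\rm high},v_{\rm low})$ for the two tangent vectors.

**Lemma 4.2.** *1) Every double curve of the sphere of a movie is trivial. Lifting attempts correspond to choices of signs that are constant along double curves, except that the two crossings of a bigon move have opposite signs.*

*2) Every lifting of the sphere is unknotted.*

*Proof.* 1) Follow an ordered pair $(p,q)$ along a double curve. The determinant of the tangent vectors at $p$ and $q$ changes sign exactly at the bigon moves. A closed curve turns back in time an even number of times. Hence the pair returns as $(p,q)$ and not as $(q,p)$. Both assertions follow.

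2) Equivalent liftings are isotopic by linear interpolation, so we may take the height function to be smooth. The coordinate $\tau$ is then a Morse function with two critical points on a smooth sphere in $\mathbb R^4$. Such a sphere is unknotted; this holds even for four critical points [Sch]. ∎

**Definition 4.3.** A bounded face of a still is *coherent* if its closure is an embedded polygon whose edges all run in the same direction around it.

**Lemma 4.4 (flips).** *Let a coherent triangle have corners with signs $a,b,c$. A triangle move across it, followed by the inverse move, adds two triple points, each with the constraint $\mathrm{NAE}(a,b,c)$.*

*Proof.* If the boundary runs counterclockwise, a corner is positive iff the incoming edge is the higher one. If it runs clockwise, the opposite rule holds. In both cases the height relation is cyclic iff the three signs agree. ∎

We call this pair of moves a *flip*. The next operation is a geometric form of the usual splitting of a long clause.

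**Lemma 4.5 (cuts).** *Let a coherent quadrilateral have corners with signs $a,b,c,d$, in cyclic order. There is a sequence of moves that restores the still and adds one double curve, with variable $u$. It also adds four triple points, whose constraints amount to*
$$\mathrm{NAE}(a,b,u)\wedge\mathrm{NAE}(c,d,-u).$$

*Proof.* Push the edge $bc$ through the face and across the edge $da$ by a bigon move. The new crossings have signs $u$ and $-u$. What remains of the face is two coherent triangles, with signs $(a,b,u)$ and $(c,d,-u)$. Flip both, and undo the bigon move. ∎

### 4.2 Curls

A *curl* is a small loop with one crossing, as in the first Reidemeister move. It is a *right* or *left* curl according to the side of the oriented strand on which its loop lies. Its sign is the sign of its crossing. We keep these names when smaller curls have been moved onto its loop.

We use the following observation several times. If a coherent face lies to the left of an edge, then placing a right curl on that edge gives the face one more corner and keeps it coherent. The same holds with left and right exchanged. The inside of the initial circle lies to the left of its boundary, while the inside of the loop of a right curl lies to the right of its boundary.

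**Lemma 4.6 (slides).** *A curl can be slid along its strand through a crossing. This preserves the side of the curl, and the signs and double curves of all crossings. It adds no double curve and exactly one triple point, whose constraint is a tautology.*

*Proof.* Model the strand with the curl by $s\mapsto(s^3-s,s^2)$. Model the other strand by the vertical line with first coordinate $c$, where $c$ increases with time. The crossings between the two strands trace the single arc $c=s^3-s$, which turns back twice. There is one triple point, at $c=0$, where the line meets the branches $s=1$ and $s=-1$. Both of these meetings lie on that arc. So the line is either higher than both branches or lower than both, and the triple is never cyclic. ∎

Sliding one curl around the whole loop of another takes two slides and exchanges their order. Curls can therefore be rearranged freely.

**Lemma 4.7 (births).** *On any edge, one can create a right curl followed by a left curl. They lie on the same arc of a double curve and have opposite signs. This adds one triple point, which is a tautology and through which that arc passes three times.*

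*Proof.* Push a thin finger out to the right of the edge, and push its two sides through each other by a bigon move. The result is a right curl with a left curl on its loop, and their signs are opposite. Slide the left curl forward off the loop, and apply Lemma 4.6. ∎

The reverse of a birth is a *death*.

### 4.3 Triangulating the sphere of a movie

A movie is given to an algorithm by listing its moves and, between them, its stills as oriented plane graphs. Triangulating still by still would waste too many tetrahedra, so we use the cells cut out by the sphere itself.

**Lemma 4.8.** *Suppose that a movie consists of births, deaths, slides, flips and cuts, and that its sphere $S$ has $t\ge1$ triple points. Then a triangulation of $(S^3,S)$ with $O(t)$ tetrahedra can be computed in polynomial time.*

*Proof.* Let $f:S^2\to S$ be the immersion.

a) We show that $H^1(S;\mathbb Z/2)=0$. Given a double cover of $S$, lift $f$ to a map $\tilde f$ into the cover. For $(p,q)\in\Delta(f)$, set $\beta(p,q)=0$ if $\tilde f(p)=\tilde f(q)$, and $\beta(p,q)=1$ otherwise. This function is constant on each double curve. Its three values at a triple point have even sum, because a fibre of the cover has only two points.

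Every double curve first appears in a birth or in a cut. In the first case it passes three times through one triple point, so $\beta=0$ on it. In the second case it has a triple point whose other two branches belong to double curves that appeared earlier, so $\beta=0$ by induction. Thus $\tilde f$ descends to a section, and the cover is trivial.

b) Cut $S^3$ open along $S$. Each piece is homeomorphic to a component of the complement of an open regular neighbourhood of $S$. Since $S$ is connected, (a) and Alexander duality show that each piece has the mod 2 homology of a point. Its boundary is therefore a single 2-sphere, and by Alexander's theorem it is a ball.

c) Every double curve contains a triple point. The preimage of the double curves is thus a 4-valent graph in $S^2$ with $3t$ vertices and $6t$ edges. Add fewer than $3t$ edges to make it a connected plane graph. Its faces are now discs, with fewer than $18t$ edges in total when counted with multiplicity. The boundaries of the balls from (b) are tiled by the two sides of each face.

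Bisect each edge, cone each face from an interior point, and then cone each ball from an interior point. This gives fewer than $72t$ tetrahedra, each with four distinct vertices. One barycentric subdivision makes the triangulation simplicial.

d) The order of the crossings along each still determines the plane graph in (c) and the identifications made by $f$. Along an added edge, the sides of the faces are matched by coorientation. Along a double edge, they are matched by the four quadrants at the corresponding crossing of a still. These data determine the tiled boundaries of the balls, and hence the triangulation. All of them can be read from the movie in polynomial time. ∎

## 5. Realizing a Symmetric Formula with a Sphere

We now give the two movies. Both can plainly be listed in polynomial time. By Lemmas 4.2 and 4.8, it is enough to find their lifting formulas and count their triple points.

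### 5.1 One double curve per variable

*Proof of Theorem 3.2.* The movie has three steps.

1) For each variable $x_j$, perform three births next to each other on the circle. This gives six consecutive curls
$$R_1,\ L_1,\ R_2,\ L_2,\ R_3,\ L_3,$$
where the right curl $R_i$ is born with the left curl $L_i$. In step (3) they will die in the pairs $(R_2,L_1)$, $(R_3,L_2)$ and $(R_1,L_3)$. All six therefore lie on one closed double curve. The three right curls have a common sign, which we take as the variable $x_j$, and the three left curls have sign $-x_j$.

2) Treat the constraints one at a time. After negating all three literals if necessary, a constraint has one of the following two forms. The indices $i,j,k$ need not be distinct.

a) For $\mathrm{NAE}(x_i,x_j,x_k)$, choose three distinct right curls with these signs. Move every other curl forward along the circle, without changing their order, until it has slid onto the loop of a chosen curl. The inside of the circle is now a coherent triangle whose corners are the chosen crossings. Flip it, and reverse the slides.

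b) For $\mathrm{NAE}(x_i,-x_j,-x_k)$, choose a right curl of $x_i$ and two distinct left curls of $x_j$ and $x_k$. Slide the left curls onto the loop of the right curl. The inside of that loop is now a coherent triangle with signs $x_i,-x_j,-x_k$. Flip it, and reverse the slides.

3) For each variable, reorder its six curls and perform the three deaths listed in step (1). The still is again the round circle.

There are exactly $N$ double curves. By Lemmas 4.4, 4.6 and 4.7, the lifting formula consists of two copies of each constraint of $F$, together with tautologies. Steps (1) and (3) add $O(N)$ triple points, and each constraint adds $O(N)$ more. ∎

**Remark 5.1.** 1) The formula $\mathrm{NAE}(x,x,x)$ gives a non-liftable sphere with a single double curve.

2) A lifting of a movie is an isotopy of knots. So it is also NP-complete to decide whether a regular homotopy of one closed plane curve is the projection of a knot isotopy.

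### 5.2 The sorting construction

The quadratic cost above comes from sliding curls past one another. To avoid it, we copy signs directly between distant parts of the curve.

*Proof of Theorem 3.3.* We first set up the curve, then describe the copying, and then encode $F$.

1) *The curve.* Run steps (1) and (2) of the previous proof for two new variables $z,z'$ and the constraint $\mathrm{NAE}(z,z,z')$. This forces $z'=-z$, and we assume this equality from now on. Choose two right curls $s_1,s_2$ of $z$ and a left curl $s_3$ of $z'$. All three have sign $z$. Slide $s_3$ onto the loop of $s_2$.

Apart from the nine spare curls, the still is now a chain of four faces: the loop of $s_1$, a bigon $D_1$ with corners $s_1,s_2$, a bigon $D_2$ with corners $s_2,s_3$, and the loop of $s_3$. Both bigons are coherent. The bigon $D_1$ lies to the left of its edges, and $D_2$ lies to the right of its edges.

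Divide the curve into four consecutive arcs $A,Q_2,B,Q_1$. The arc $A$ passes through $s_1,s_2,s_3$ in its interior, and $B$ passes through $s_3,s_2,s_1$ in its interior. The arcs $Q_2$ and $Q_1$ lie on the two end loops. Move the spare curls to $A$.

A *token* is a pair of curls that are born together and later die together. It traces one double curve. Its *value* is the sign of its right curl. The arcs $Q_1$ and $Q_2$ will hold queues of tokens. Moving forward along the curve takes a token from the front of $Q_1$ to $A$, from $A$ to the back of $Q_2$, from the front of $Q_2$ to $B$, or from $B$ to the back of $Q_1$.

There will never be more than three tokens on $A\cup B$. So each of these motions costs $O(1)$ triple points, as does any rearrangement of the curls within $A$ or within $B$. Advancing a queue along its arc is an isotopy and costs nothing.

2) *Comparing two tokens.* Take tokens with values $p$ and $q$, each lying on $A$ or on $B$. By slides within these arcs, put their right curls on the boundary of $D_1$ and their left curls on the boundary of $D_2$. Move all other small curls off these boundaries. Both faces become coherent quadrilaterals.

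Whichever edges the curls lie on, the corners of $D_1$ split into two adjacent pairs with signs $(z,p)$ and $(z,q)$. Likewise, the corners of $D_2$ split into $(z,-p)$ and $(z,-q)$. Cut both quadrilaterals as in Lemma 4.5, and reverse the slides. This adds two variables $u,u'$ and the constraints
$$\mathrm{NAE}(z,p,u),\quad \mathrm{NAE}(z,q,-u),\quad \mathrm{NAE}(z,-p,u'),\quad \mathrm{NAE}(z,-q,-u').$$

If $p=q=z$, the first two contradict each other. If $p=q=-z$, the last two do. If $p=-q$, then in each of these two pairs one constraint holds automatically and the other determines the new variable. Thus a comparison imposes exactly $p=-q$, determines its auxiliary variables uniquely, and costs $O(1)$ triple points.

In particular, we can *transfer* a token from $A$ to $B$. Create a new token on $B$, compare it with the old one, and let the old one die. This negates the value.

3) *Loading.* Number the constraints $0,\dots,K-1$. If the $k$th is $\mathrm{NAE}(a,b,c)$, we need three tokens labelled $k$, with values $a,-b,-c$.

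Treat the variables in turn. Create a token on $A$ and identify its value with $x_j$. To obtain a token of value $-x_j$, create one on $B$ and compare it with the token on $A$. To obtain a token of value $x_j$, use two comparisons and a temporary token. Send each required token to $Q_1$. When all occurrences of $x_j$ have been treated, let the token on $A$ die. At the end, $Q_1$ holds $3K$ labelled tokens.

4) *Sorting.* Make one pass for each of the $\lceil\log_2K\rceil$ binary digits of the labels, starting from the least significant. In a pass, take each of the $3K$ tokens in turn from $Q_1$ to $A$. If its digit is 1, send it to $Q_2$. If its digit is 0, transfer it to $B$, keeping its label, and send it to $Q_1$. Finish the pass by moving all tokens of $Q_2$ through $B$ to $Q_1$.

A pass puts the tokens with digit 0 before those with digit 1, and preserves the order within each group. So after the last pass, tokens with the same label are consecutive. They have been transferred equally often, so their values are $\eta a,-\eta b,-\eta c$ for a sign $\eta$ that depends only on the label.

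5) *Testing.* Take the three tokens of each label to $A$. Slide the left curls of the tokens with values $-\eta b$ and $-\eta c$ onto the loop of the right curl of the token with value $\eta a$. Flipping the resulting triangle imposes $\mathrm{NAE}(\eta a,\eta b,\eta c)$, which is the required constraint. Reverse the slides and let the three tokens die. After the last label, slide $s_3$ back and remove the twelve curls of $z,z'$ as in the previous proof.

In a solution of the lifting formula, all variables are determined by $z$ and the $x_j$. The value of $z$ is free, and the only conditions on the $x_j$ are the constraints of $F$. Step (4) adds $O(K\log K)$ triple points, and the other steps add $O(K)$. ∎

## 6. The Size of a Realizing Surface

This chapter shows that the quadratic size in Theorem 3.2 is necessary, and examines the logarithm in Theorem 3.3. Both arguments use the same formulas.

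For a simple graph $G$, let $F_G$ have a variable $x_i$ for each vertex $i$ and a variable $w_e$ for each edge $e$. Each edge $e=ij$ gives the constraint $\mathrm{NAE}(x_i,x_j,w_e)$.

**Lemma 6.1.** *A symmetric formula with the same variables and solutions as $F_G$ contains every constraint of $F_G$, and its other constraints are tautologies.*

*Proof.* Assign values to at most three variables without violating a constraint of $F_G$. We claim that this assignment extends to a solution.

Consider the edges $e$ for which $w_e$ is assigned but some endpoint is not. If there are three of them, no vertex is assigned, and if there are two, at most one vertex is assigned. Since $G$ is simple, we can choose distinct unassigned endpoints for these edges. Give the endpoint chosen for $e$ the value $-w_e$, and assign the remaining vertices arbitrarily. Finally, make each unassigned $w_e$ differ from one of its endpoints. This proves the claim.

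Hence every constraint implied by $F_G$ is a tautology or a constraint of $F_G$. None of the latter can be omitted. Indeed, setting all $x_i$ and one $w_e$ to $1$, and the other edge variables to $-1$, violates only the constraint of $e$. ∎

The next proof adapts the standard separator argument for crossing numbers.

**Theorem 6.2.** *There are formulas with arbitrarily large $K$ and with $N\le2K$, such that every generic immersed sphere expressing them, in any 3-manifold, has $\Omega(K^2)$ triple points.*

*Proof.* For a suitable constant $r\ge2$, there are $r$-regular graphs $G$ with arbitrarily large number of vertices $v$, in which any two disjoint sets of at least $v/100$ vertices are joined by an edge. This follows from the existence of expanders and the mixing lemma [HLW]. The formula $F_G$ has $K=rv/2$ and $N=K+v$.

Suppose that a sphere expresses $F_G$. The double curve of a variable $x$ has two preimage circles $x^+$ and $x^-$, where $x^+$ is the higher one when $x=1$. All these circles together form a planar graph with $3t$ vertices. By Lemma 6.1, each constraint of $F_G$ occurs at a triple point. This triple is cyclic when its three variables equal $1$. So on each of its three sheets, the $+$ circle of one variable crosses the $-$ circle of another.

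For each of the $2v$ circles $x_i^\pm$, put a unit weight on one of its vertices. By the planar separator theorem [LT], the vertices split into sets $V_0,V_1,C$ such that $|C|\le\sqrt{24t}$, no edge joins $V_0$ to $V_1$, and each of $V_0,V_1$ has weight at most $4v/3$.

Discard a vertex $i$ of $G$ if $C$ meets a circle of $x_i$, or a circle of $w_e$ for an edge $e$ at $i$. This discards at most $4|C|$ vertices. Suppose that $4|C|\le v/10$. A circle that avoids $C$ has all its vertices in $V_0$ or all in $V_1$. Recording the sides of $x^+$ and $x^-$ gives each variable whose circles avoid $C$ a type $00$, $01$, $10$ or $11$.

Let $e=ij$ join two remaining vertices. A circle of $x_i$ crosses a circle of $x_j$, so their types cannot be $00$ and $11$. Also, each sheet of the triple point carries one $+$ circle and one $-$ circle from the same side. So the types $01$ and $10$ occur equally often among $x_i,x_j,w_e$, and neither occurs twice.

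It follows that the vertices of type $01$ form an independent set, so there are at most $v/50+2$ of them. The same holds for type $10$. One of the other two types, say $11$, has fewer than $v/100$ vertices. Then at least $0.85v-4$ vertices have type $00$. For large $v$ this gives $V_0$ weight greater than $4v/3$, a contradiction. Therefore $\sqrt{24t}\ge|C|>v/40$. ∎

Let $\sigma(n)$ be the number of combinatorial types of triangulations of $S^3$ with at most $n$ tetrahedra. It is not known whether $\sigma(n)=2^{O(n)}$; see [DP].

**Theorem 6.3.** *If $\sigma(n)=2^{O(n)}$, then there are formulas with arbitrarily large $K$ and with $N\le 2K$ that cannot be represented in $S^3$ with fewer than $cK\log K$ tetrahedra, even by surfaces of arbitrary genus. Here $c>0$ is a constant.*

*Proof.* Consider graphs with $v$ numbered vertices and $K=2v$ numbered edges. For large $v$ there are at least $(v^2/4)^{2v}$ of them. By Lemma 6.1, their formulas have distinct solution sets in $\{\pm1\}^{3v}$.

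A triangulation with at most $n$ tetrahedra has at most $2n$ triangles, so it carries at most $2^{2n}$ surfaces. Each has at most $6n$ double curves. There are at most $2^{6n}(3v)!\,2^{3v}$ ways to select $3v$ of them, order them, and choose the signs of their variables. If $n$ tetrahedra suffice for all these formulas, then
$$\sigma(n)\,2^{8n}(6v)^{3v}\ge(v^2/4)^{2v}.$$
Hence $\log_2\sigma(n)+8n\ge v\log_2v-O(v)$, and the theorem follows. ∎

## 7. The Lifting Problem in Higher Dimensions

Fix $1\le d<m$. A PL map from a closed $d$-manifold to a closed $m$-manifold is a *generic immersion* if it is locally injective and, near each point of the image, a PL chart carries its sheets to linear subspaces in general position. The input is now a simplicial map that is promised to be a generic immersion. We ask whether it lifts to an embedding with one additional coordinate.

**Theorem 7.1.** *1) If $2m>3d$, the lifting problem is solvable in polynomial time.*

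*2) If $2m\le3d$, it is NP-complete. Moreover, given a symmetric formula $F$, one can construct in polynomial time a generic immersion $S^d\to S^m$ whose liftings correspond bijectively to the solutions of $F$.*

We will spin the sphere of Theorem 3.2, letting the subspace in which a point spins depend on the point. The following lemma makes the spun sheets transverse.

**Lemma 7.2.** *Let $f$ be a simplicial generic immersion of a surface in a 3-manifold. Number the vertices of the surface $p_1,p_2,\dots$, set $\lambda(p_i)=(1,2^i,4^i)$, and extend $\lambda$ linearly. Then the values of $\lambda$ on any fibre of $f$ are linearly independent.*

*Proof.* Triple points are vertices, and there the claim follows from the Vandermonde determinant. The two preimages of a double point lie at the same parameter $s$ on disjoint edges $p_ap_b$ and $p_{a'}p_{b'}$. Their values both have first coordinate 1, so it is enough to show that they differ. The difference is
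$$(1-s)(2^a-2^{a'})\,(0,1,2^a+2^{a'})+s(2^b-2^{b'})\,(0,1,2^b+2^{b'}).$$
It is nonzero because $2^a+2^{a'}\ne2^b+2^{b'}$. ∎

We also use two facts about semialgebraic sets.

(S1) In a fixed ambient dimension, a compact semialgebraic set defined over $\mathbb Q$ can be triangulated semialgebraically, compatibly with a given list of such subsets, in time polynomial in the number, degrees and bit sizes of the defining polynomials [SS], [BPR, Chapters 5 and 11].

(S2) Compact polyhedra with finite families of subpolyhedra that are semialgebraically homeomorphic are PL homeomorphic. Also, a compact semialgebraic subset of a finite complex can be made a subpolyhedron by a semialgebraic isotopy that preserves every simplex [SY], [Sh, §2].

*Proof of Theorem 7.1.* By Lemma 2.3, the problem is in NP. Three sheets in general position meet in dimension $3d-2m$. If this number is negative, there are no triple points, and we only need to check that the exchange of coordinates preserves no component of $\Delta(f)$. This proves (1).

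For (2), put $k=m-d\ge1$ and $e=3d-2m\ge0$. The case $(k,e)=(1,0)$ is Theorem 3.2, so assume that $k+e\ge2$.

a) *The map.* Take the sphere of Theorem 3.2 and remove a ball as in the proof of Corollary 3.4. This leaves a proper immersion $f:D\to B$ of a disc in a 3-ball, with no multiple points on $\partial B$. With $\lambda$ as in Lemma 7.2, put
$$Y=\mathbb R^{e+1}\times(\mathbb R^3)^{k-1},\qquad V(p)=\mathbb R^{e+1}\times\big(\lambda(p)^\perp\big)^{k-1}\subset Y.$$
Then $\dim Y=m-2$ and $\dim V(p)=d-1$. Let $U$ be the closed unit ball of $Y$, and define
$$X=\partial\{(p,y):p\in D,\ y\in V(p)\cap U\},\qquad Z=\partial(B\times U),$$
$$g:X\to Z,\qquad g(p,y)=(f(p),y).$$
Projecting each $\lambda(p)^\perp$ to its last two coordinates trivializes the bundle $V$. Hence $X$ and $Z$ are semialgebraically homeomorphic to $S^d$ and $S^m$.

b) *Genericity.* Let $(b,y)\in Z$ have the preimages $(p_1,y),\dots,(p_r,y)$, where $r\le3$. Choose PL coordinates $\xi_1,\xi_2,\xi_3$ near $b$ in which the sheet of $f$ through $p_i$ is $\xi_i=0$. Extend $\lambda$ from this sheet to a function $\lambda_i(\xi)$ that does not depend on $\xi_i$.

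By Lemma 7.2, the $\lambda_i(\xi)$ are linearly independent near $b$. Add constant rows to make them the first rows of an invertible $3\times3$ matrix. Apply this matrix to each factor $\mathbb R^3$ of $Y$, and rescale along rays to restore the norm. This semialgebraic change of coordinates carries the $i$th sheet of $g$ to
$$\xi_i=y_{1,i}=\dots=y_{k-1,i}=0,$$
where $y_{j,i}$ is the $i$th coordinate of the $j$th factor $\mathbb R^3$.

If $b$ is an interior point, then $Z$ is locally $\mathbb R^3\times\partial U$. The listed $y$-coordinates vanish at our point, so they form part of a local coordinate system on the sphere $\partial U$. The sheets are therefore coordinate subspaces in general position.

If $b\in\partial B$, then $r=1$, and we may take $B$ to be $\xi_3\ge0$ locally. The sheet is then locally the section of the boundary of a convex body by a linear subspace that meets the interior. Radial projection from an interior point of that subspace shows that the sheet is locally flat.

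c) *Liftings.* The set $\Delta(g)$ is a bundle over $\Delta(f)$. Its fibre over $(p,q)$ is the unit sphere of $V(p)\cap V(q)$, which has dimension $e+k-1\ge1$ and is therefore connected. So the lifting attempts of $g$ correspond bijectively to those of $f$.

Every triple point of $g$ lies over a triple point of $f$. Over each triple point of $f$ lies a nonempty sphere $S^e$ of triple points of $g$. Hence an attempt has a cyclic triple for $g$ iff it has one for $f$.

d) *Triangulation.* Embed $B$ linearly in $\mathbb R^7$, with its vertices at integer points of the moment curve. For each simplex $\rho$ of $D$, let $X_\rho$ be the part of $X$ over $\rho$. The sets $Z$ and $g(X_\rho)$ lie in $\mathbb R^{m+5}$. They are defined by polynomially many polynomials of degree at most two, with coefficients of polynomial bit size.

Triangulate $Z$ compatibly with all the $g(X_\rho)$, using (S1). The map $g$ is locally injective and embeds each $X_\rho$, so this triangulation pulls back to a triangulation of $X$ in which $g$ is simplicial. By (S2), both complexes are PL spheres. Applying (S2) to compact chart neighbourhoods of the vertices shows that the charts from (b) can be replaced by PL charts. Thus $g$ is a PL generic immersion, constructed in polynomial time. By (c) and Lemma 2.3, its liftings correspond bijectively to the solutions of $F$. ∎

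## References

[BH] D. Ben-Hadar, *The lifting problem is NP complete*, arXiv:1605.08460.

[BPR] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[CH] N. Creignou and M. Hermann, *Complexity of generalized satisfiability counting problems*, Inform. and Comput. 125 (1996).

[CS1] J. S. Carter and M. Saito, *Surfaces in 3-space that do not lift to embeddings in 4-space*, Banach Center Publ. 42 (1998).

[CS2] J. S. Carter and M. Saito, *Knotted Surfaces and Their Diagrams*, Amer. Math. Soc., 1998.

[DP] B. Durhuus and M. Pavelka, *Counting triangulated 3-spheres, nuclei, and polyhedra*, arXiv:2611.16518.

[EM] D. Eppstein and E. Mumford, *Self-overlapping curves revisited*, arXiv:0806.1724.

[Gi] C. A. Giller, *Towards a classical knot theory for surfaces in $\mathbb R^4$*, Illinois J. Math. 26 (1982).

[Go] A. Gorelov, *Lifting maps between graphs to embeddings*, arXiv:2404.12287.

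[HLW] S. Hoory, N. Linial and A. Wigderson, *Expander graphs and their applications*, Bull. Amer. Math. Soc. 43 (2006).

[LT] R. J. Lipton and R. E. Tarjan, *A separator theorem for planar graphs*, SIAM J. Appl. Math. 36 (1979).

[O] OpenAI, *The exponential time hypothesis is false*, preprint, October 2026.

[Sa] S. Satoh, *Lifting a generic surface in 3-space to an embedded surface in 4-space*, Topology Appl. 106 (2000).

[Sc] T. J. Schaefer, *The complexity of satisfiability problems*, Proc. 10th ACM STOC, 1978.

[Sch] M. Scharlemann, *Smooth spheres in $\mathbb R^4$ with four critical points are standard*, Invent. Math. 79 (1985).

[Sh] M. Shiota, *PL and differential topology in o-minimal structure*, arXiv:1002.1508.

[Sm] S. Smale, *A classification of immersions of the two-sphere*, Trans. Amer. Math. Soc. 90 (1959).

[SS] J. T. Schwartz and M. Sharir, *On the "piano movers" problem II*, Adv. in Appl. Math. 4 (1983).

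[SY] M. Shiota and M. Yokoi, *Triangulations of subanalytic sets and locally subanalytic manifolds*, Trans. Amer. Math. Soc. 286 (1984).

[V] R. Vigara, *Lifting filling Dehn spheres*, J. Knot Theory Ramifications 21 (2012), 1250082.

[W] H. Whitney, *On regular closed curves in the plane*, Compositio Math. 4 (1937).
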